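\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{que}{Question}

\newtheorem{innerthmABC}{Theorem}
\newenvironment{thmABC}[1]
  {\renewcommand\theinnerthmABC{#1}\innerthmABC}
  {\endinnerthmABC}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}

\title{A power series can be a minimal generator of the integral closure of its Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

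\begin{abstract}
We solve a problem of Huneke by exhibiting a polynomial in three variables, with an isolated singularity, which is a minimal generator of the integral closure of its Jacobian ideal. The number of variables is the smallest possible. We also construct a power series in three variables with the same property for which this integral closure is a perfect ideal of height two.
\end{abstract}

\section{Introduction}

\emph{Throughout, $R$ is a ring of formal power series over $\C$ and $\m$ is its maximal ideal. The ideal generated by the partial derivatives of $f\in R$ is denoted by $J(f)$, and the integral closure of an ideal $I$ by $\overline{I}$.}

By Euler's formula, a homogeneous polynomial $f$ of positive degree belongs to $\m J(f)$. This fails for a general power series $f\in\m$, and there are two natural ways of trying to repair it with integral closure:
\begin{enumerate}
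    \item $f\in\overline{\m J(f)}$,
    \item $f\in\m\,\overline{J(f)}$.
\end{enumerate}
The first statement is always true (see \cite[Section 7.1]{HS}). The second is stronger, and it says that $f$ is not a minimal generator of $\overline{J(f)}$. Whether it can ever fail is the first question in Huneke's list of open problems on powers of ideals \cite[Problem 0.1]{Huneke}.

The question comes from the conjecture of Eisenbud and Mazur \cite{EM}, according to which $P^{(2)}\subset\m P$ for every prime ideal $P\subset R$. If $f\in P^{(2)}$ then $\overline{J(f)}\subset P$, so statement 2 would imply the conjecture. The approach to the conjecture through valuations and integral closure was developed by H\"ubl \cite{Hubl} and by H\"ubl and Huneke \cite{HH}; a survey can be found in \cite[Section 2.3]{survey}.

In at most two variables statement 2 follows from Zariski's theory of complete ideals. In three variables the Eisenbud--Mazur conjecture is true, as it was proved in \cite{EM} for primes in the linkage class of a complete intersection. We show that statement 2 nevertheless fails there.

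\begin{thmABC}{A}\label{thmA}
The polynomial
\begin{equation*}
    f=x^8+y^8+z^8-2x^4y^4-2y^4z^4-2z^4x^4+x^3y^3z^3+x^{13}+y^{13}+z^{13}
\end{equation*}
has an isolated singularity at the origin and satisfies $f\notin\m\,\overline{J(f)}$ in $\C[[x,y,z]]$. In $\C[[x_1,\dots,x_n]]$, statement 2 holds for all $f\in\m$ if and only if $n\leq 2$.
\end{thmABC}

One might hope to save the statement by enlarging $\overline{J(f)}$ by a bounded amount. This does not help:

\begin{thmABC}{B}\label{thmB}
For all $n\geq 3$ and $N\geq 0$ there is a polynomial $f\in\m$ in $n$ variables, with integer coefficients and with an isolated singularity at the origin, such that
\begin{equation*}
    f\notin\m\left(\overline{J(f)}:\m^N\right).
\end{equation*}
\end{thmABC}

If the singularity is allowed to be non-isolated, the same phenomenon occurs for a perfect ideal of height two. By \cite{EM}, it cannot occur when such an ideal is radical.

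\begin{thmABC}{C}\label{thmC}
There is a series $f\in\m\subset R=\C[[x,y,z]]$ such that the ideal $I:=(f)+J(f)$ is integrally closed, the ring $R/I$ is Cohen--Macaulay of dimension one, and $f\notin\m I$.
\end{thmABC}

The tangent cones of our examples are known plane curves, namely the preimages under the Kummer covers $(x:y:z)\mapsto(x^k:y^k:z^k)$ of a conic tangent to the three coordinate lines. Artal Bartolo, Gorrochategui, Luengo and Melle-Hern\'andez \cite{AGLM} proved that these curves are nearly free. Lemmas \ref{saturation} and \ref{syzygies} below express this fact in the explicit form which we need. What is new is the use of these curves to control the integral closure of a non-homogeneous Jacobian ideal.

\section{Preliminaries}\label{Preliminaries}

\subsection{Valuations and integral closure}

By a \emph{valuation} on a ring $A$ we mean a map $v:A\to\mathbb{N}\cup\{\infty\}$ with $v(1)=0$, $v(0)=\infty$, $v(ab)=v(a)+v(b)$ and $v(a+b)\geq\min(v(a),v(b))$. Non-zero elements may have infinite value. For an ideal $I$ we write $v(I)$ for the least value taken on $I$; it can be computed on any set of generators.

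\begin{obs}\label{valuation_test}
If $u\in\overline{I}$ then $v(u)\geq v(I)$ for every valuation $v$.
\begin{proof}
Take an equation $u^r=a_1u^{r-1}+\dots+a_r$ with $a_i\in I^i$. If $v(u)<v(I)$, then every term on the right has larger value than $u^r$, which is impossible.
\end{proof}
\end{obs}

We record the known positive case.

\begin{prop}\label{two_variables}
If $\dim R\leq 2$ then $f\in\m\,\overline{J(f)}$ for every $f\in\m$.
\begin{proof}
In a regular local ring of dimension at most two, a product of integrally closed ideals is integrally closed. In dimension two this is Zariski's theorem \cite[Chapter 14]{HS}, and in lower dimension every ideal is integrally closed. Hence $\m\,\overline{J(f)}$ contains $\overline{\m J(f)}$, and statement 1 applies.
\end{proof}
\end{prop}

\subsection{Definitions}

\emph{Unless another number of variables is specified, from here on $R=\C[[x,y,z]]$ and $S=\C[x,y,z]$. We fix an integer $k\geq 4$ and put $e:=k-3\geq 1$.}

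The order of a power series $u$ is denoted by $\ord(u)$, and its initial form, that is its non-zero homogeneous component of lowest degree, by $\ini(u)$. Partial derivatives of $f$ are written as $f_x,f_y,f_z$.

\begin{defi}
Put $X:=x^k$, $Y:=y^k$, $Z:=z^k$ and
\begin{equation*}
    F:=X^2+Y^2+Z^2-2XY-2YZ-2ZX,\qquad h:=(xyz)^{k-1}.
\end{equation*}
We consider the following homogeneous ideals of $S$:
\begin{gather*}
    Q_1:=(x^{k-1},Y-Z),\qquad Q_2:=(y^{k-1},Z-X),\qquad Q_3:=(z^{k-1},X-Y),\\
    Q:=Q_1\cap Q_2\cap Q_3,\qquad J_0:=(F_x,F_y,F_z).
\end{gather*}
\end{defi}

The degree of $F$ is $2k$ and the degree of $h$ is $3k-3=2k+e$. We assume $k\geq4$ in order to make the second degree the larger one.

\begin{defi}
For a $k$-th root of unity $\omega$ we define the homomorphism
\begin{equation*}
    \varphi_\omega:R\to\C[[s,t]],\qquad u(x,y,z)\mapsto u(st,\omega t,t).
\end{equation*}
\end{defi}

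Geometrically, we restrict $u$ to the plane $y=\omega z$ and blow up the origin of that plane. Membership in $Q_1$ can be read off from the strict transforms:

\begin{obs}\label{membership}
Let $u\in R$ have finite order $d$ and write $\varphi_\omega(u)=t^dU_\omega(s,t)$. If $s^{k-1}$ divides $U_\omega(s,0)$ for every $k$-th root of unity $\omega$, then $\ini(u)\in Q_1$.
\begin{proof}
Write $\ini(u)=\sum_i x^iq_i(y,z)$, so that $U_\omega(s,0)=\sum_i s^iq_i(\omega,1)$. For $i\leq k-2$ the binary form $q_i$ vanishes at all the points $(\omega,1)$, and so it is divisible by $y^k-z^k$.
\end{proof}
\end{obs}

\subsection{Plan of the paper}

All our examples have the form $f=F+ch+\dots$ with $c\neq 0$. Euler's formula shows that, modulo $\m J(f)$, such a series is a multiple of $h$ plus terms of higher order. It is therefore enough to show that below the order of $h$ the integral closure adds nothing to $J(f)$.

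In Section \ref{tangent_cone} we prove that $Q$ and $J_0$ differ only by the element $h$. This reduces the problem to showing that the elements of low order in the integral closure have their initial forms in $Q$. In Section \ref{two_valuations} we verify this by comparing two valuations on $\C[[s,t]]$. Section \ref{proofC} contains the proof of Theorem \ref{thmC}, and Section \ref{Discussion} lists some remaining questions.

The first two theorems follow from these results.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Let $k:=N+4$ and $M:=2k+(2k-3)e$, and put
\begin{equation*}
    f:=F+h+x^M+y^M+z^M.
\end{equation*}
Note that $M>3k-3$. The forms of highest degree of the partial derivatives of $f$ are $Mx^{M-1}$, $My^{M-1}$ and $Mz^{M-1}$. Thus the critical locus of $f$ has no points at infinity, so it is finite and the singularity at the origin is isolated.

By Theorem \ref{initial_forms}, the ideal $I:=\overline{J(f)}:\m^N$ satisfies the assumption of Proposition \ref{criterion}. Hence $f\notin\m I$, which is Theorem \ref{thmB} for $n=3$.

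For $n>3$ take $\tilde f:=f+x_4^2+\dots+x_n^2$, which again has an isolated singularity. The substitution $x_4=\dots=x_n=0$ sends $\tilde f$ to $f$, the maximal ideal onto the maximal ideal, and $J(\tilde f)$ onto $J(f)$. It therefore sends $\m(\overline{J(\tilde f)}:\m^N)$ into $\m I$, so this ideal does not contain $\tilde f$.

For $N=0$ we have $k=4$ and $M=13$, and $f$ is the polynomial of Theorem \ref{thmA}. The case $n\leq 2$ of that theorem is Proposition \ref{two_variables}.
\end{proof}

\section{The tangent cone}\label{tangent_cone}

\subsection{The Jacobian ideal of $F$}

Let $T:=\C[X,Y,Z]\subset S$ and
\begin{equation*}
    L_1:=X-Y-Z,\qquad L_2:=Y-Z-X,\qquad L_3:=Z-X-Y.
\end{equation*}
Then
\begin{equation*}
    F_x=2kx^{k-1}L_1,\qquad F_y=2ky^{k-1}L_2,\qquad F_z=2kz^{k-1}L_3,
\end{equation*}
and
\begin{equation}\label{linear_relations}
    -2X=L_2+L_3,\qquad -2Y=L_3+L_1,\qquad -2Z=L_1+L_2.
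\end{equation}
In particular $T$ is the polynomial ring in $L_1,L_2,L_3$, and $(X,Y-Z)=(L_2,L_3)$ in $T$. It also follows from (\ref{linear_relations}) that
\begin{equation}\label{quadrics}
    XL_1,\ YL_2,\ ZL_3\quad\text{is a basis of the linear span of}\quad L_1L_2,\ L_2L_3,\ L_3L_1.
\end{equation}

The ring $S$ is a free $T$-module on the monomials $x^ay^bz^c$ with $0\leq a,b,c\leq k-1$, which we call \emph{basic}. We say that a variable is \emph{full} in a basic monomial if its exponent is $k-1$.

\begin{lem}\label{saturation}
We have $Q=J_0\oplus\C h$ as vector spaces.
\begin{proof}
Let $\mu$ be a basic monomial. The ideal $x^{k-1}S$ is the direct sum of its intersections with the modules $T\mu$. This intersection is $T\mu$ if $x$ is full in $\mu$, and it is $XT\mu$ otherwise. The same holds for the other two variables. Consequently each of $Q_1,Q_2,Q_3,Q,J_0$ has the form $\bigoplus_\mu\mathfrak{b}_\mu\mu$ for some ideals $\mathfrak{b}_\mu\subset T$, which we call its components.

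The component of $Q_1$ is $T$ if $x$ is full in $\mu$, and otherwise it is $(X,Y-Z)=(L_2,L_3)$. The components of $Q_2$ and $Q_3$ are described symmetrically. Up to a permutation of the variables, we obtain the following table:
\begin{center}
\begin{tabular}{c|c|c}
full variables & component of $Q$ & component of $J_0$\\ \hline
none & $(L_1L_2,\,L_2L_3,\,L_3L_1)$ & $(XL_1,\,YL_2,\,ZL_3)$\\
$x$ & $(L_1,\,L_2L_3)$ & $(L_1,\,YL_2,\,ZL_3)$\\
$x,y$ & $(L_1,\,L_2)$ & $(L_1,\,L_2,\,ZL_3)$\\
$x,y,z$ & $T$ & $(L_1,\,L_2,\,L_3)$
\end{tabular}
\end{center}
The two ideals in the first row are equal by (\ref{quadrics}). In the second and third rows they are equal by (\ref{linear_relations}). The last row corresponds to the single monomial $\mu=h$, and $T=(L_1,L_2,L_3)\oplus\C$.
\end{proof}
\end{lem}

\begin{lem}\label{syzygies}
If $a,b,c\in S$ have degrees less than $k$ and $aF_x+bF_y+cF_z=0$, then $a=b=c=0$.
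\begin{proof}
Since $S$ is free over $T$, the sequence $L_2,L_3,L_1$ is regular in $S$. Hence
\begin{equation*}
    ax^{k-1}\in(L_2,L_3)S=(x^k,Y-Z)S.
\end{equation*}
Looking at the coefficient of $x^{k-1}$, we see that $Y-Z$ divides $a(0,y,z)$. The degree of $a$ is less than $k$, so $a(0,y,z)=0$ and $a=xa'$. In the same way $b=yb'$ and $c=zc'$, and the relation becomes
\begin{equation*}
    a'XL_1+b'YL_2+c'ZL_3=0.
\end{equation*}
All monomials of $a',b',c'$ are basic. For each basic monomial, its three coefficients in $a',b',c'$ therefore give a $\C$-linear relation between $XL_1$, $YL_2$ and $ZL_3$. By (\ref{quadrics}) these coefficients vanish.
\end{proof}
\end{lem}

\subsection{A criterion for being a minimal generator}

\begin{prop}\label{criterion}
Let $f\in R$ satisfy $f\equiv F+ch \pmod{\m^{3k-2}}$ for some $c\in\C\backslash\{0\}$. Let $I\subset R$ be an ideal containing $J(f)$, such that $\ini(u)\in Q$ for every $u\in I$ with $\ord(u)<3k-3$. Then $f\notin\m I$.
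\begin{proof}
The initial forms of $f_x,f_y,f_z$ are $F_x,F_y,F_z$, which have degree $2k-1$.

\begin{claim}\label{claim1}
$I\subset J(f)+\m^{3k-3}$.
\begin{proof}
Let $u\in I$ have order $d<3k-3$. By Lemma \ref{saturation} the ideals $Q$ and $J_0$ agree in degree $d$, so $\ini(u)=a_1F_x+a_2F_y+a_3F_z$ for some forms $a_i$ of degree $d-2k+1$. The series $u-a_1f_x-a_2f_y-a_3f_z$ belongs to $I$ and has order greater than $d$. After finitely many such steps we reach an element of $\m^{3k-3}$.
\end{proof}
\end{claim}

\begin{claim}\label{claim2}
$f\notin J(f)+\m^{3k-2}$.
\begin{proof}
Euler's formula, applied to each homogeneous component of $f$, gives
\begin{equation}\label{euler}
    xf_x+yf_y+zf_z-2kf\equiv ec\,h \pmod{\m^{3k-2}}.
\end{equation}
Suppose that the claim is false. Since $ec\neq0$, there are $a_1,a_2,a_3\in R$ with
\begin{equation*}
    h\equiv a_1f_x+a_2f_y+a_3f_z \pmod{\m^{3k-2}}.
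\end{equation*}
Let $j$ be the smallest of the orders of the $a_i$. If $j<k-2$, then $2k-1+j<3k-3$. The terms of degree $2k-1+j$ then give a non-trivial relation between $F_x,F_y,F_z$ with coefficients of degree $j$, which contradicts Lemma \ref{syzygies}. If $j\geq k-2$, then the terms of degree $3k-3$ give $h\in J_0$, which contradicts Lemma \ref{saturation}.
\end{proof}
\end{claim}

By Claim \ref{claim1} we have $\m I\subset J(f)+\m^{3k-2}$, so Claim \ref{claim2} gives $f\notin \m I$.
\end{proof}
\end{prop}

\section{Two valuations}\label{two_valuations}

We now check the assumption of Proposition \ref{criterion}. In the notation of Observation \ref{membership}, we have to show that the coefficients of $1,s,\dots,s^{k-2}$ in $U_\omega(s,0)$ vanish. A monomial valuation takes care of all of them except the last. For the last one we use the order of vanishing along an arc on which $(F+h)_x$ is identically zero.

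\begin{thm}\label{initial_forms}
Let $M:=2k+(2k-3)e$ and let $f=F+h+g$ with $g\in\m^M$. If $u\in\overline{J(f)}:\m^{k-4}$ and $\ord(u)<3k-3$, then $\ini(u)\in Q$.
\begin{proof}
The assumptions are preserved by permutations of $x,y,z$, so it is enough to prove that $\ini(u)\in Q_1$. Fix a $k$-th root of unity $\omega$, write $\varphi:=\varphi_\omega$, and put
\begin{equation*}
    \lambda:=2ks(s^k-2)+(k-1)\omega^{-1}t^e.
\end{equation*}
We have $\varphi(L_1)=t^k(s^k-2)$ and $\varphi(L_2)=\varphi(L_3)=-t^ks^k$. This gives
\begin{align*}
    \varphi(F_x+h_x)&=t^{2k-1}s^{k-2}\lambda,\\
    \omega\,\varphi(F_y+h_y)=\varphi(F_z+h_z)&=t^{2k-1}\left(-2ks^k+(k-1)\omega^{-1}s^{k-1}t^e\right).
\end{align*}
The images of the partial derivatives of $g$ are divisible by $t^{M-1}$. Therefore
\begin{equation*}
    \varphi(J(f))\subset t^{2k-1}\ia,\qquad\text{where}\quad \ia:=\left(s^{k-2}\lambda,\ s^k,\ s^{k-1}t^e,\ t^{(2k-3)e}\right).
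\end{equation*}

Let $d:=\ord(u)\leq 3k-4$ and write
\begin{equation*}
    \varphi(u)=t^dU,\qquad U=\sum_{i\geq0}U_i(t)s^i.
\end{equation*}
The element $z^{k-4}u$ belongs to $\overline{J(f)}$ and its image is $t^{d+k-4}U$, where
\begin{equation*}
    d+k-4\leq 4k-8=(2k-1)+2e-1.
\end{equation*}
Let $v$ be any valuation on $\C[[s,t]]$ with $v(t)=1$. Observation \ref{valuation_test}, applied to $v\circ\varphi$, yields
\begin{equation}\label{main_inequality}
    v(U)>v(\ia)-2e.
\end{equation}

First let $v_1$ be the monomial valuation with $v_1(s)=2e$ and $v_1(t)=1$. Then $v_1(\lambda)=e$, and the four generators of $\ia$ have values
\begin{equation*}
    (2k-3)e,\qquad 2ke,\qquad (2k-1)e,\qquad (2k-3)e.
\end{equation*}
By (\ref{main_inequality}) we get $\ord(U_i)+2ie>(2k-5)e$ for all $i$. For $i\leq k-3$ we have $2k-5-2i\geq k-2-i$, and so
\begin{equation}\label{low_coefficients}
    \ord(U_i)>(k-2-i)e\qquad\text{for }0\leq i\leq k-3.
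\end{equation}

Next, note that $\lambda(0,0)=0$ and $\frac{\partial\lambda}{\partial s}(0,0)=-4k\neq0$. Hence there is a series $\sigma\in t\,\C[[t]]$ with $\lambda(\sigma(t),t)=0$, and this equation shows that $\ord(\sigma)=e$. Define $v_2(p):=\ord p(\sigma(t),t)$. The generators of $\ia$ now have values
\begin{equation*}
    \infty,\qquad ke,\qquad ke,\qquad (2k-3)e,
\end{equation*}
so $v_2(\ia)=ke$, and (\ref{main_inequality}) reads
\begin{equation*}
    \ord\Big(\sum_{i\geq0}U_i\sigma^i\Big)>(k-2)e.
\end{equation*}
Each summand with $i\geq k-1$ has order greater than $(k-2)e$. By (\ref{low_coefficients}), so does each summand with $i\leq k-3$. The same must then be true of the remaining summand $U_{k-2}\sigma^{k-2}$, which means that $U_{k-2}(0)=0$.

Together with (\ref{low_coefficients}), this shows that $s^{k-1}$ divides $U(s,0)$. Since $\omega$ was arbitrary, Observation \ref{membership} gives $\ini(u)\in Q_1$.
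\end{proof}
\end{thm}

\begin{rem}
We may take $g=0$. Thus the three terms of degree $13$ in Theorem \ref{thmA} serve only to make the singularity isolated.
\end{rem}

\section{Proof of Theorem \ref{thmC}}\label{proofC}

The series $\varphi_\omega(F)=t^{2k}(s^{2k}-4s^k)$ vanishes to order $k$ along $s=0$. We shall choose the higher terms of $f$ so that $\varphi_\omega(f)$ still vanishes to order $k$ along a smooth curve.

Let $c_1,c_2,\ldots\in\mathbb{Q}$ be determined by the following identity in $\mathbb{Q}[[w]]$:
\begin{equation}\label{coefficients}
    w^2-4w=\sum_{m\geq1}c_mw^m(2+w)^{2-3m}.
\end{equation}
They exist and are unique because $w^m(2+w)^{2-3m}$ has order $m$. The linear terms give $c_1=-8$.

Put $E:=X+Y+Z$ and $P:=xyz$, and for $m\geq1$ let
\begin{equation*}
    G_m:=\sum_{j=0}^{k-1}\binom{km}{j}E^{em+2-j}(P-E)^j.
\end{equation*}
This is a polynomial, since $em+2-j\geq e(m-1)\geq0$. As $\ord(E)=k$ and $\ord(P-E)=3$, the summand with index $j$ has order $2k+e(km-j)$. This order tends to infinity with $m$. It exceeds $3k-3$ unless $m=1$ and $j=k-1$, in which case the summand is $k(P-E)^{k-1}$. We can therefore define
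\begin{equation}\label{series}
    f:=F-\sum_{m\geq1}c_mG_m\in R,
\end{equation}
and we have
\begin{equation}\label{series_congruence}
    f\equiv F+8kh\pmod{\m^{3k-2}}.
\end{equation}
The series $f$ is symmetric in $x,y,z$.

\begin{lem}\label{exact_vanishing}
Let $\omega$ be a $k$-th root of unity and let $\ell:=\omega s-t^e(2+s^k)$. For the series (\ref{series}) we have $\varphi_\omega(J(f))\subset(\ell^{k-1})$.
\begin{proof}
Write $\varphi:=\varphi_\omega$ and $\varepsilon:=t^e(2+s^k)$. Then $\varphi(E)=t^k(2+s^k)$ and $\varphi(P-E)=t^3\ell$, so
\begin{equation*}
    \varphi(G_m)=t^{2k}(2+s^k)^{2-3m}\sum_{j=0}^{k-1}\binom{km}{j}\varepsilon^{km-j}\ell^j.
\end{equation*}
Modulo $\ell^k$, the last sum equals $(\varepsilon+\ell)^{km}=s^{km}$. Ideals of $\C[[s,t]]$ are closed in the adic topology, so we may add these congruences over all $m$. Using (\ref{coefficients}) with $w=s^k$ we obtain
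\begin{equation*}
    \sum_{m\geq1}c_m\varphi(G_m)\equiv t^{2k}(s^{2k}-4s^k)=\varphi(F)\pmod{\ell^k}.
\end{equation*}
Thus $\ell^k$ divides $\varphi(f)$, and $\ell^{k-1}$ divides both
\begin{equation*}
    \frac{\partial\varphi(f)}{\partial s}=t\varphi(f_x)\qquad\text{and}\qquad
    \frac{\partial\varphi(f)}{\partial t}=s\varphi(f_x)+\omega\varphi(f_y)+\varphi(f_z).
\end{equation*}
The elements $\ell,t$ form a regular system of parameters, so $\ell^{k-1}$ divides $\varphi(f_x)$.

The polynomials $F$, $E$ and $P$ are invariant under $(x,y,z)\mapsto(x,\omega z,\omega^{-1}y)$, and hence so is $f$. Differentiating the identity $f(x,y,z)=f(x,\omega z,\omega^{-1}y)$ with respect to $z$ and applying $\varphi$ gives $\varphi(f_z)=\omega\varphi(f_y)$. It follows that $\ell^{k-1}$ divides $\varphi(f_y)$ and $\varphi(f_z)$ as well.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $f$ be the series (\ref{series}) and let $I:=(f)+J(f)$. By statement 1 of the introduction,
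\begin{equation*}
    I\subset\overline{J(f)}\subset I^*:=\bigcup_{N\geq0}\left(\overline{J(f)}:\m^N\right).
\end{equation*}

Take a non-zero $u\in I^*$ and write $\varphi_\omega(u)=t^{\ord(u)}U_\omega$. For some $N$ we have $z^Nu\in\overline{J(f)}$. We apply Observation \ref{valuation_test} to the $\ell$-adic valuation composed with $\varphi_\omega$. Since $\ell$ does not divide $t$, Lemma \ref{exact_vanishing} shows that $\ell^{k-1}$ divides $U_\omega$. As $\ell(s,0)=\omega s$, Observation \ref{membership} gives $\ini(u)\in Q_1$. By symmetry $\ini(u)\in Q$.

On the other hand, $Q$ is generated by $F_x,F_y,F_z$ and $h$, by Lemma \ref{saturation}. Each of these is the initial form of an element of $I$; for $h$ this follows from (\ref{euler}) and (\ref{series_congruence}). So the order of any non-zero element of $I^*$ can be raised by subtracting an element of $I$. Hence $I^*\subset I+\m^j$ for every $j$, and Krull's intersection theorem gives
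\begin{equation*}
    I=\overline{J(f)}=I^*.
\end{equation*}

In particular $I$ is integrally closed and $I:\m=I$. The associated graded ring of $R/I$ is $S/Q$, which has dimension one. Therefore $R/I$ has dimension one and positive depth, so it is Cohen--Macaulay. Finally $f\notin\m I$ by (\ref{series_congruence}) and Proposition \ref{criterion}.
\end{proof}

\section{Discussion}\label{Discussion}

The proof that the polynomials of Theorems \ref{thmA} and \ref{thmB} lie outside the stated ideals works over any algebraically closed field of characteristic zero. Membership in these ideals persists under extension of the ground field and under completion. The same polynomials are therefore counterexamples over every field of characteristic zero, as well as in rings of convergent power series and in localised polynomial rings.

Our results do not decide the Eisenbud--Mazur conjecture. They show that Huneke's strengthening of it fails already in a dimension in which the conjecture is true.

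Statement 2 also holds whenever $f\in\m^2$ has Hessian of corank at most two. Indeed, after a change of coordinates $f$ is the sum of a series in at most two variables and of the squares of the remaining ones, and Proposition \ref{two_variables} applies. So a counterexample in three variables has order at least $3$, while the polynomial of Theorem \ref{thmA} has order $8$.

\begin{que}
What is the smallest order of a series $f\in\m\subset\C[[x,y,z]]$ with $f\notin\m\,\overline{J(f)}$?
\end{que}

For a rational number $\alpha=p/q>0$, let $J(f)_\alpha$ be the ideal of all $u$ with $u^q\in\overline{J(f)^p}$. For $\alpha\leq1$ these ideals lie between $\overline{J(f)}$ and $\sqrt{J(f)}$. In three variables we always have $f\in\m\sqrt{J(f)}$ by \cite{EM}, and Theorem \ref{thmA} shows that $f$ need not belong to $\m J(f)_1$.

\begin{que}
Is there an $\alpha>0$ such that $f\in\m J(f)_\alpha$ for every $f\in\m\subset\C[[x,y,z]]$?
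\end{que}

\end{document}
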